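\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pd}{\mathcal{P}(d)}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\poa}{\mathsf{PoA}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\SUM}{\mathsf{SUM}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\WLB}{\mathsf{WLB}}
\newcommand{\WSLB}{\mathsf{WSLB}}
\newcommand{\sg}{\bm{\sigma}}
\newcommand{\RP}{\mathbb{R}_{\geq 0}}
\newcommand{\RPP}{\mathbb{R}_{>0}}
\allowdisplaybreaks

\title{Singleton Strategies and Symmetry\\ in Weighted Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can the worst case of a class of congestion games always be reproduced by players who pick a single resource? Bil\`o and Vinci proved that it can, for approximate pure Nash equilibria and approximate one-round walks of weighted players, when the latency functions are closed under both ordinate and abscissa scaling and, for cooperative players, are semi-convex. They asked whether ordinate scaling is enough. We prove that it is, for all three solution concepts and for every prescribed set of weights. We characterize the common worst-case value and show that it can be strictly smaller than their bound. They also conjectured that one-round walks do not improve when weighted load balancing games are required to be symmetric. For polynomial latencies we prove this for cooperative players and disprove it for selfish ones. In the latter case, symmetry lowers the competitive ratio for every degree, by a factor exponential in the degree.
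\end{abstract}

\section{Introduction}
In a congestion game \cite{R73}, every player chooses a set of resources from a personal list and pays the sum of their latencies. The latency of a resource grows with the total weight of its users. Three kinds of decentralized outcome are commonly compared with the social optimum. In an \emph{$\epsilon$-approximate pure Nash equilibrium}, nobody gains more than a factor $1+\epsilon$ by moving alone. In an \emph{$\epsilon$-approximate one-round walk}, the players arrive one at a time and commit to a strategy that is best up to the same factor. Here \emph{selfish} players judge a strategy by their own cost, and \emph{cooperative} players by the increase in the social cost. The worst-case ratio is called the price of anarchy for equilibria and the competitive ratio for walks.

The simplest strategy spaces are those of \emph{load balancing games}, whose strategies are single resources. In a \emph{symmetric} load balancing game, moreover, all resources are open to all players. Do these restrictions improve the worst case?

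The most general answer we know of is due to Bil\`o and Vinci \cite{BV}. Their main theorems for weighted players say that singleton strategies do not help if the class of latencies contains, together with $f$, all functions $\alpha f(x)$ (\emph{ordinate scaling}) and all functions $f(\alpha x)$ (\emph{abscissa scaling}). For cooperative players they also need $xf(x)$ to be convex (\emph{semi-convexity}). Among the questions they leave are the following.
\begin{enumerate}
\item Does ordinate scaling alone suffice for weighted players \cite[Section 1.2]{BV}?
\item Do one-round walks perform better in weighted \emph{symmetric} load balancing games? They conjecture that they do not \cite[Section 6]{BV}.
\end{enumerate}

\subsection{Our Contribution}
We answer the first question affirmatively, in a stronger form (Theorem~\ref{thm:main}). Let the latencies come from any class closed under ordinate scaling, and let the weights come from any set $\Omega\subseteq\RPP$. Then, for each of the three solution concepts, load balancing games with at most two strategies per player have the same worst case as general congestion games. The common value is that of a dual program with one multiplier for each weight. Figure~\ref{fig:summary} compares the hypotheses.

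\begin{figure}[ht]
\centering
\begin{tabular}{||l||c|c|c|c||}
\hline
 & Weights & Ordinate scaling & Abscissa scaling & Semi-convexity\\\hline\hline
\cite[Theorems 1, 2]{BV} & $\RPP$ & assumed & assumed & if cooperative\\\hline
\cite[Theorems 3, 4]{BV} & $\{1\}$ & assumed & no & if cooperative\\\hline
Theorem~\ref{thm:main} & any set & assumed & no & no\\\hline
\end{tabular}
\caption{Hypotheses under which singleton strategies are shown not to improve the worst case.}\label{fig:summary}
\end{figure}

We settle the second question for polynomial latencies of every maximum degree $d\geq1$ and for every $\epsilon\geq0$. \emph{For cooperative players} the conjecture holds (Theorem~\ref{thm:coop}). \emph{For selfish players} it fails (Theorem~\ref{thm:self}): there is $\delta>0$, depending only on $\epsilon$, such that the ratio of symmetric load balancing games is at most $(1-\delta)^{d+1}$ times that of general games. We do not compute $\delta$. For affine latencies and exact walks, the symmetric ratio lies strictly between $7$ and the general value $4+2\sqrt3\approx7.464$.

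\subsection{Significance}
Theorem~\ref{thm:main} gives one proof of the comparisons between general and load balancing games in Theorems 1--4 of \cite{BV}. It also covers settings that those theorems exclude. One is latencies with a fixed unit of load, such as the multiples of $1+x^4$ or of a step function. Another, even for polynomials, is players whose weights lie in a bounded range or take two values. The remaining hypothesis cannot be dropped (Remark~\ref{rem:sharp}).

The change of formula is necessary. Without abscissa scaling, the quantity $\gamma_{\W}$ of \cite{BV}, which is the usual smoothness bound, can be strictly larger than the price of anarchy (Appendix~\ref{app:smooth}). So the first question cannot be answered by building instances that match $\gamma_{\W}$.

For polynomial latencies, symmetry does not improve equilibria \cite{BGR,BV}. Theorems~\ref{thm:coop} and~\ref{thm:self} therefore show that exactly one of the three solution concepts benefits from it. Theorem~\ref{thm:coop} also determines the competitive ratio of greedy $L_p$-norm scheduling on related machines (Corollary~\ref{cor:related}).

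\subsection{Related Work}
The price of anarchy was determined in \cite{AAE,CK} for affine latencies and in \cite{ADGMS} for polynomials. Roughgarden \cite{R15} characterized it for unweighted games with general latencies. Bhawalkar, Gairing and Roughgarden \cite{BGR} did so for weighted games under closure assumptions, and showed that symmetric load balancing games attain it for polynomials. Tight asymmetric load balancing instances go back to \cite{CFKKM,GS}.

For cooperative players, the greedy algorithm was analysed in \cite{AAGKKV}, and tight bounds for asymmetric instances were given in \cite{C08,CFKKM,BV}. Li, Li and Nagarajan \cite{LLN} recently extended the upper bound for approximate greedy choices to power costs with resource-dependent exponents and weights. Theorem~\ref{thm:coop} shows that, for integer exponents, their bound is already tight on related machines. On such machines Im et al.\ \cite{IKPS} obtain a constant ratio for all $L_p$ norms with a different algorithm. For selfish walks, upper bounds appear in \cite{CMS,KST,BV} and matching asymmetric instances in \cite{BV}.

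Several of our tools are borrowed. Lemmas~\ref{lem:upper} and~\ref{lem:balanced} apply Bil\`o's primal-dual method \cite{B12}. That this method, with one multiplier per player, is exact for equilibria of \emph{general} games with a fixed weight vector was shown in \cite{B14}. Instances made of scaled copies of a few resources, with two choices per player, are used in \cite{CFKKM,GS,BV}. The idea of keeping heavy players away from small resources in a symmetric game comes from \cite{BGR}. What we add is the harmonic matching that turns any primal solution into a load balancing game, the self-similar walk of Section~\ref{sec:sym}, and the stability argument of Appendix~\ref{app:gap}.

\section{Definitions and Notation}
We write $[n]=\{1,\dots,n\}$ and $H_n=\sum_{i\in[n]}1/i$, and $X\sim Y$ means $X/Y\to1$. Throughout, $\epsilon\geq0$ is fixed and $\lambda:=1+\epsilon$.

\paragraph{Congestion Games.}
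A game has finitely many players and resources. Player $i$ has a weight $w_i>0$ and a non-empty family of strategies, each a non-empty set of resources. Resource $e$ has a non-decreasing latency function $\ell_e:\RPP\to\RPP$, and we read $0\cdot\ell_e(0)$ as $0$. For a non-empty class $\C$ of latency functions and a non-empty set $\Omega\subseteq\RPP$, let $\W(\C,\Omega)$ be the class of games with latencies in $\C$ and weights in $\Omega$. Let $\WLB(\C,\Omega)$ and $\WSLB(\C,\Omega)$ be its subclasses of load balancing and symmetric load balancing games. We omit $\Omega$ when it is $\RPP$.

\paragraph{Latency Functions.}
The class $\C$ is \emph{closed under ordinate scaling} if $\alpha f\in\C$ for all $f\in\C$ and $\alpha>0$. The class $\Pd$ consists of the non-zero polynomials of degree at most $d$ with non-negative coefficients.

\paragraph{Strategy Profiles and Cost Functions.}
In a profile $\sg=(\sigma_i)_i$, the congestion $k_e(\sg)$ is the total weight of the users of $e$. Player $i$ pays $cost_i(\sg)=\sum_{e\in\sigma_i}\ell_e(k_e(\sg))$. The social cost is $\SUM(\sg)=\sum_ek_e(\sg)\ell_e(k_e(\sg))$, and $\sg^*$ denotes a profile that minimizes it. We abbreviate $k_e=k_e(\sg)$ and $o_e=k_e(\sg^*)$.

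\paragraph{Solution Concepts.}
A profile $\sg$ is an $\epsilon$-approximate pure Nash equilibrium if $cost_i(\sg)\leq\lambda\,cost_i(\sg_{-i},S)$ for every player $i$ and each of her strategies $S$. An $\epsilon$-approximate one-round walk starts with empty resources and adds the players in some order. Each takes a strategy whose value, given the choices of her predecessors, is at most $\lambda$ times the smallest available one. The value is her own cost if she is selfish, and the increase of $\SUM$ if she is cooperative.

\paragraph{Quality Metrics.}
For a class of games, $\poa_\epsilon$, $\CR^s_\epsilon$ and $\CR^c_\epsilon$ are the suprema of $\SUM(\sg)/\SUM(\sg^*)$ over its games and over all equilibria, outcomes of selfish walks, and outcomes of cooperative walks, respectively. The symbol $\EM$ stands for any of the three.

\section{Weighted Load Balancing Games}\label{sec:main}
We first describe the worst case in terms of what can happen on a single resource. We then assemble such descriptions into a load balancing game.

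\subsection{Preliminary Definitions and Technical Lemmas}
Fix $\EM$, $\C$ and $\Omega$. A \emph{pattern} $\pi$ consists of a function $f\in\C$, a sequence $w_1,\dots,w_m\in\Omega$ with $m\geq1$, and a partition of the \emph{positions} $[m]$ into sets $A$ and $B$, either of which may be empty. Positions in $A$ stand for the users of a resource in the outcome, and those in $B$ for its users in the optimum. Let $F(t)=tf(t)$ and
\[
k=\sum_{j\in A}w_j,\qquad o=\sum_{j\in B}w_j,\qquad s_j=\sum_{h\in A,\ h<j}w_h,\qquad K_\pi=F(k),\qquad O_\pi=F(o).
\]
The \emph{charge} of position $j$ is the positive number
\[
c_j=\begin{cases}
w_jf(k)&\text{if $\EM=\poa_\epsilon$ and $j\in A$},\\
w_jf(k+w_j)&\text{if $\EM=\poa_\epsilon$ and $j\in B$},\\
w_jf(s_j+w_j)&\text{if $\EM=\CR^s_\epsilon$},\\
F(s_j+w_j)-F(s_j)&\text{if $\EM=\CR^c_\epsilon$}.
\end{cases}
\]
For $w\in\Omega$, put
\[
\beta_\pi(w)=\lambda\sum_{j\in B:\,w_j=w}c_j-\sum_{j\in A:\,w_j=w}c_j .
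\]
A \emph{certificate} is a number $\gamma\geq0$ together with a function $x:\Omega\to\RP$ such that
\begin{equation}\label{eq:cert}
K_\pi+\sum_{w}x(w)\beta_\pi(w)\leq\gamma\,O_\pi\qquad\text{for every pattern }\pi.
\end{equation}
Let $\Gamma(\EM,\C,\Omega)$ be the infimum of $\gamma$ over all certificates, or $\infty$ if there is none. For a pattern whose only position lies in $B$ and has weight $w$, inequality \eqref{eq:cert} reads
\begin{equation}\label{eq:bounded}
\lambda\,x(w)\leq\gamma .
\end{equation}

\begin{lemma}\label{lem:upper}
$\EM(\W(\C,\Omega))\leq\Gamma(\EM,\C,\Omega)$.
\end{lemma}
\begin{proof}
Take a game, an outcome $\sg$ of the relevant kind, and a certificate $(\gamma,x)$. For each resource $e$ used in $\sg$ or $\sg^*$, build a pattern $\pi_e$ with function $\ell_e$ by scanning the players in order of arrival (in any order for equilibria). Player $i$ first appends a $B$-position of weight $w_i$ if $e\in\sigma_i^*$, and then an $A$-position of weight $w_i$ if $e\in\sigma_i$. At her positions, $s_j$ is the congestion of $e$ just before she arrives.

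The charges of all her $A$-positions add up to $w_i\,cost_i(\sg)$, to $w_i$ times her cost on arrival, or to the increase of $\SUM$ that she causes, according to $\EM$. The charges of her $B$-positions add up to at least the same quantity for the strategy $\sigma^*_i$. (For equilibria this uses the monotonicity of $\ell_e$ for $e\in\sigma_i\cap\sigma_i^*$; for walks there is equality.) So the first sum is at most $\lambda$ times the second. Multiplying by $x(w_i)$ and summing over $i$ gives $\sum_e\sum_wx(w)\beta_{\pi_e}(w)\geq0$. Summing \eqref{eq:cert} over the patterns $\pi_e$ now gives $\SUM(\sg)\leq\gamma\,\SUM(\sg^*)$.
\end{proof}

\begin{lemma}\label{lem:balanced}
Let $\C$ be closed under ordinate scaling and let $0<M<\Gamma(\EM,\C,\Omega)$. There is a finite family $\Pi$ of patterns with
\begin{equation}\label{eq:balanced}
\sum_{\pi\in\Pi}\beta_\pi(w)\geq0\quad\text{for all }w\in\Omega,\qquad\qquad\sum_{\pi\in\Pi}K_\pi>M\sum_{\pi\in\Pi}O_\pi .
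\end{equation}
\end{lemma}
\begin{proof}
Set $\gamma=M$. Each inequality \eqref{eq:cert} involves finitely many coordinates of $x$, so it defines a closed subset of the compact product space $[0,M]^\Omega$. These subsets have empty intersection, hence so do finitely many of them. Keep the corresponding patterns, and add a pattern giving \eqref{eq:bounded} for each weight that occurs in them. The resulting finite linear system has no non-negative solution.

By Farkas' lemma there are $\alpha_\pi\geq0$ with $\sum_\pi\alpha_\pi\beta_\pi(w)\geq0$ for all $w$ and $\sum_\pi\alpha_\pi(MO_\pi-K_\pi)<0$. Discard the patterns with $\alpha_\pi=0$, and multiply the function of each remaining pattern by $\alpha_\pi$.
\end{proof}

Condition \eqref{eq:balanced} compares \emph{sums} of charges, whereas a player with singleton strategies compares one charge with another. The next lemma passes from the former to the latter. It rests on the fact that about $a/y$ terms of the sequence $a,a/2,a/3,\dots$ exceed $y$, a number that is linear in $a$.

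\begin{lemma}\label{lem:match}
Let $a_1,\dots,a_r$ and $b_1,\dots,b_{r'}$ be positive numbers with $\sum_ha_h\leq\sum_hb_h$. Let $L$ be an integer with $L\geq r'$ and $L\geq\max_hb_h/\min_ha_h$. For every $N$ there is an injection
\[
[r]\times\{n\in\mathbb{N}:L<n\leq N/L\}\to[r']\times[N],\qquad(h,n)\mapsto(h',n'),
\]
such that $a_h/n\leq b_{h'}/n'$ for all $(h,n)$.
\end{lemma}
\begin{proof}
Call the pairs on the left sources, with values $a_h/n$, and those on the right targets, with values $b_{h'}/n'$. Let $y$ be the value of a source $(h,n)$. Then $y\geq La_h/N\geq b_g/N$ for all $g$. So the number of targets of value at least $y$ is
\[
\sum_g\lfloor b_g/y\rfloor\geq\sum_gb_g/y-r'.
\]
The number of sources of value at least $y$ is at most $\sum_ga_g/y-L$, because the pairs $(h,1),\dots,(h,L)$ have value at least $y$ and are not sources. The second number is thus at most the first. Hence we may sort both sides by non-increasing value and send the $i$-th source to the $i$-th target.
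\end{proof}

\subsection{Main Theorem}
\begin{theorem}\label{thm:main}
Let $\C$ be closed under ordinate scaling, let $\Omega\subseteq\RPP$ be non-empty, and let $\EM\in\{\poa_\epsilon,\CR^s_\epsilon,\CR^c_\epsilon\}$. Then
\[
\EM(\W(\C,\Omega))=\EM(\WLB(\C,\Omega))=\Gamma(\EM,\C,\Omega).
\]
This remains true if every player of the load balancing games has at most two strategies.
\end{theorem}
\begin{proof}
Fix $0<M<\Gamma(\EM,\C,\Omega)$. By Lemma~\ref{lem:upper}, it is enough to build such a load balancing game with ratio above $M$. Let $\Pi$ be given by Lemma~\ref{lem:balanced}, let $m$ be the largest length of its patterns, and let $N$ be a large integer. We write $f_\pi,k_\pi,o_\pi$ for the data of $\pi$.

\emph{Resources and slots.} For $\pi\in\Pi$ and $t,n\in[N]$, create a resource $(\pi,t,n)$ with latency $f_\pi/n\in\C$. Give it one \emph{slot} for each position $j$ of $\pi$. This slot has weight $w_j$ and \emph{time} $t+j$. If $j\in A$, it is an $A$-slot of \emph{value} $c_j/n$. If $j\in B$, it is a $B$-slot of value $\lambda c_j/n$. The slots of one resource have distinct times.

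\emph{Matching.} Fix a weight $w$ of some $A$-position, and a time $\tau$ with $m+1\leq\tau\leq N+1$. For every $\pi$, every position $j$ of $\pi$ of weight $w$, and every $n\in[N]$, exactly one $t\in[N]$ satisfies $t+j=\tau$. So the $A$-slots and the $B$-slots of weight $w$ and time $\tau$ have values $(a_h/n)_{h,n}$ and $(b_h/n)_{h,n}$. Here the $a_h$ are the charges of the $A$-positions of weight $w$ in $\Pi$, and the $b_h$ are $\lambda$ times the charges of the $B$-positions of weight $w$. By \eqref{eq:balanced}, $\sum_ha_h\leq\sum_hb_h$.

Apply Lemma~\ref{lem:match} to all these pairs $(w,\tau)$, with one constant $L$ independent of $N$. Every $A$-slot with time in $[m+1,N+1]$ and $L<n\leq N/L$ receives a \emph{partner}: a $B$-slot with the same weight, the same time, and at least the same value. No $B$-slot is used twice. A slot and its partner lie on different resources, since their times agree.

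\emph{Players.} Create one player for each $A$-slot, with the weight of that slot. She may use the resource of her slot, called her \emph{home}, and the resource of her partner, if she has one. Let $\sg$ send everybody home.

\emph{The profile $\sg$ is an outcome.} In $\sg$, resource $(\pi,t,n)$ has congestion $k_\pi$. If $\EM=\poa_\epsilon$, the value of a player's slot is therefore her weight times her cost. The value of her partner is $\lambda$ times her weight times her cost after deviating. Thus $\sg$ is an $\epsilon$-approximate pure Nash equilibrium.

For walks, let the players arrive by non-decreasing time. Consider a player of time $\tau$ and either of her resources. Its only slot of time $\tau$ is her own slot or her partner; let $j$ be the position of that slot. When she arrives, the resource holds exactly the players of its $A$-positions before $j$, so its congestion is $s_j$. By the definition of the charges, the inequality between the values of her slot and her partner is exactly the condition that allows her to go home. This holds for selfish and for cooperative players.

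\emph{Costs.} We have $\SUM(\sg)=NH_N\sum_\pi K_\pi$. Let $\sg'$ move every player who has a partner to her other resource. Call $(t,n)$ \emph{inner} if $m\leq t\leq N+1-m$ and $L<n\leq N/L$. If $(t,n)$ is inner, all $A$-slots of $(\pi,t,n)$ have partners, so its congestion in $\sg'$ is at most $o_\pi$. Otherwise its congestion is at most $k_\pi+o_\pi$. The sum of $1/n$ over the pairs $(t,n)$ that are not inner is at most $2mH_N+2LN$. Hence
\[
\frac{\SUM(\sg')}{NH_N}\leq\sum_\pi O_\pi+\Bigl(\frac{2m}{N}+\frac{2L}{H_N}\Bigr)\sum_\pi(k_\pi+o_\pi)f_\pi(k_\pi+o_\pi).
\]
The last term vanishes as $N\to\infty$. By \eqref{eq:balanced}, $\SUM(\sg)>M\,\SUM(\sg')\geq M\,\SUM(\sg^*)$ for large $N$.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:main} cannot be strengthened in any of the following ways, already for $\poa_0$ and $\Omega=\{1\}$.

(i) \emph{Ordinate scaling cannot be dropped.} For the single function $f(x)=x$, general games give $5/2$ \cite{CK} and load balancing games give about $2.012$ \cite{CFKKM}.

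(ii) \emph{Symmetry cannot be added.} For linear latencies it lowers the value to $4/3$ \cite{LMMR}. In particular, Theorem~\ref{thm:main} does not replace the clause on symmetric games in \cite[Theorem 1]{BV}.

(iii) \emph{The number of players cannot be preserved.} The informal discussion in \cite[Section 1.2]{BV} speaks of keeping the whole weight vector, while the theorems there, like ours, compare classes. The literal version is false. Take four resources $a,b,c,d$ of latency $x$, and two players with strategies $\{a,b\},\{c\}$ and $\{c,d\},\{a\}$. This game has price of anarchy $2$. In a two-player load balancing game with linear latencies, each player pays at most twice as much in an equilibrium as in an optimum. Equality for both forces each player's optimal resource to be the other's equilibrium resource, and then the two profiles have the same cost. So the ratio is always below $2$.
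\end{remark}

\section{The Case of Symmetric Players}\label{sec:sym}
In this section the latencies lie in $\Pd$ with $d\geq1$, and $p:=d+1$. Let $\varphi$ and $\psi$ be the positive solutions of
\[
\varphi^p=\lambda p(\varphi+1)^d,\qquad\qquad\psi^p=\lambda\bigl((\psi+1)^p-\psi^p\bigr),
\]
so that $\psi=((1+1/\lambda)^{1/p}-1)^{-1}$. It is known \cite[Theorem 2 and Section 3.3]{BV} that\footnote{The text of \cite[Section 3.3]{BV} prints the exponent $d$, while its table uses the correct exponent $d+1$. The upper bound $\psi^p$ also follows from \cite[Theorem 1]{LLN}.}
\begin{equation}\label{eq:known}
\CR^s_\epsilon(\W(\Pd))=\varphi^p,\qquad\qquad\CR^c_\epsilon(\W(\Pd))=\psi^p .
\end{equation}

\begin{remark}
The lower bound $\varphi^p$, on which our separation relies, also follows quickly from Theorem~\ref{thm:main}. Let $(\gamma,x)$ be a certificate. By \eqref{eq:bounded}, $X=\sup_wx(w)$ is finite. Take $f(t)=t^d$ and $n$ $A$-positions of weight $\varphi w/n$, followed by one $B$-position of weight $w$. Dividing \eqref{eq:cert} by $w^p$ gives $\varphi^p+Ix(w)-I_nX\leq\gamma$, where $I=\lambda(\varphi+1)^d=\varphi^p/p$ and $I_n=\sum_{j\in[n]}(\varphi/n)(j\varphi/n)^d\to I$. Taking the supremum over $w$ and then letting $n\to\infty$ yields $\gamma\geq\varphi^p$.
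\end{remark}

\subsection{Preliminary Definitions and Technical Lemmas}
One construction serves both types of players. Let
\[
\Delta(s,w)=\begin{cases}w(s+w)^d&\text{for selfish players},\\(s+w)^p-s^p&\text{for cooperative players}.\end{cases}
\]
A player of weight $w$ compares resources by their \emph{price}, which is $a\Delta(s,w)$ for latency $ax^d$ and current congestion $s$. In both cases $\Delta$ is homogeneous of degree $p$, and $\Delta(s,w)\geq w(s+w)^d$.

Let $E(r)$ be the derivative of $\log\Delta(1,r)$ with respect to $\log r$. It equals $1+dr/(1+r)$ for selfish players and $p/\sum_{i=0}^d(1+r)^{-i}$ for cooperative ones. In both cases it increases strictly from $1$ to $p$. Given a parameter $k>0$, set
\[
q=E(1/k)\in(1,p),\qquad\qquad G=\Delta(k,1).
\]
The next lemma splits the load $k$ into pieces such that a piece of weight $v$ has price $\lambda Gv^q$.

\begin{lemma}\label{lem:fill}
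There is a sequence $k=s_0>s_1>\cdots$ tending to $0$ such that $v_j=s_{j-1}-s_j$ and $r_j=v_j/s_j$ have the following properties.
\begin{enumerate}
\item[(a)] $\Delta(s_j,v_j)=\lambda Gv_j^q$ and $r_j<1/k$ for all $j\geq1$. Both $v_j$ and $r_j$ decrease strictly to $0$.
\item[(b)] $\Delta(s_0,w)\geq Gw^q$ for all $w>0$, and $\Delta(s_j,w)\geq Gw^q$ for $j\geq1$ and $0<w\leq v_j$.
\item[(c)] As $j\to\infty$, we have $v_{j+1}\sim v_j$ and $s_j^d\sim Cv_j^{q-1}$ for a constant $C>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi(r)=\Delta(1,r)/r^q$, so that $\Delta(s,w)=w^qs^{p-q}\Phi(w/s)$ and $G=k^{p-q}\Phi(1/k)$. By the choice of $q$, the function $\Phi$ decreases strictly on $(0,1/k]$ and increases afterwards. It tends to $\infty$ as $r\to0$.

Given $s_{j-1}\in(0,k]$, the continuous function $r\mapsto(s_{j-1}/(1+r))^{p-q}\Phi(r)$ tends to $\infty$ at $0$ and is below $G$ at $1/k$. Choose $r_j\in(0,1/k)$ where it equals $\lambda G$, and put $s_j=s_{j-1}/(1+r_j)$. Then
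\begin{equation}\label{eq:fill}
s_j^{p-q}\Phi(r_j)=\lambda G,
\end{equation}
which is the identity in (a). Since $s_j$ decreases strictly, \eqref{eq:fill} shows that $r_j$ does too, and hence so does $v_j=r_js_j$. If $r_j$ had a positive limit, then $s_j$ would tend to $0$ while $\Phi(r_j)$ stayed bounded, contradicting \eqref{eq:fill}. So $r_j\to0$, and \eqref{eq:fill} gives $s_j\to0$.

Property (b) follows from $\Phi(w/k)\geq\Phi(1/k)$, and from $\Phi(w/s_j)\geq\Phi(r_j)$ for $w\leq v_j$. For (c), write (a) as $\lambda Gv_j^{q-1}=s_j^d\,\Delta(1,r_j)/r_j$. The quotient $\Delta(1,r_j)/r_j$ tends to $1$ or to $p$, and $s_{j+1}\sim s_j$.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $S=\sum_{j\geq1}v_j^q$, which is finite because $\sum_jv_j=k$ and $q>1$. For the chosen type of players, the competitive ratio of symmetric load balancing games with latencies of the form $ax^d$ is at least $k^pS^{-p/q}$.
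\end{lemma}
\begin{proof}
Fix $N$ and let $u=S^{1/q}$. Resource $n\in[N]$ has \emph{size} $z_n=n^{-1/q}$ and latency $a_nx^d$, where $a_n=z_n^{q-p}$ increases with $n$. At congestion $z_ns$, it contributes $s^p/n$ to the social cost, and its price for weight $w$ is $z_n^q\Delta(s,w/z_n)$.

\emph{Players.} Resource $n$ owns the \emph{pieces} $(n,j)$, $j\geq1$, of weight $z_nv_j$. Let $\theta\in(0,uz_N]$ be small. Each piece heavier than $\theta$ is a player; say resource $n$ has $J_n$ of these. Its other pieces are merged into one player, its \emph{seed}, of weight $y_n=z_ns_{J_n}$. The seeds arrive first, in the order $1,\dots,N$. The other players follow by non-decreasing weight. We claim that, if $\theta$ is small enough, everybody may choose her own resource.

\emph{Seeds.} Let $\theta\to0$ with $N$ fixed. Then $J_n\to\infty$ and $z_nv_{J_n}>\theta\geq z_nv_{J_n+1}$. By (c), $z_nv_{J_n}\sim\theta$ and
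\[
a_ny_n^d=z_n^{q-1}s_{J_n}^d\sim C\theta^{q-1}\qquad\text{for each }n.
\]
Seed $n$ has price $a_ny_n^p$ on her own resource. A resource $m>n$ is empty and has the larger price $a_my_n^p$. A resource $m<n$ has price at least $a_my_n(y_m+y_n)^d$. The ratio of this to $a_ny_n^p$ tends to $(1+(a_m/a_n)^{1/d})^d>1$. So the claim holds for the seeds.

\emph{Other players.} Player $(n,j)$ has weight $w=z_nv_j$. Since the $v_j$ decrease strictly, she finds congestion $z_ns_j$ on resource $n$, where her price is $\lambda Gw^q$ by (a). Any resource $m$ has congestion $z_ms_h$ for some $h\geq0$. If $h\geq1$, player $(m,h)$ has not been placed yet, so $w/z_m\leq v_h$. By (b), the price of $m$ is at least $Gw^q$ in every case. This proves the claim. The outcome has congestions $z_nk$ and social cost $k^pH_N$.

\emph{A cheap profile.} For $y>0$, at most $\sum_j(v_j/y)^q=(u/y)^q$ pieces have weight at least $y$. So, for $m\in[N]$, the $m$-th heaviest piece has weight at most $uz_m$. In particular, fewer than $N$ pieces are heavier than $uz_N$, and all of them are players. Send the $m$-th heaviest of these to resource $m$, and leave everything else on its own resource.

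Let $T(y)=\sum_{j:\,v_j\leq y}v_j$, which is at most $k$ and tends to $0$ with $y$. Resource $n$ now has congestion at most $z_n\bigl(u+T(u(n/N)^{1/q})\bigr)$. For any $\zeta\in(0,1)$, separating $n\leq\zeta N$ from $n>\zeta N$ gives
\[
\SUM(\sg^*)\leq\bigl(u+T(u\zeta^{1/q})\bigr)^pH_N+(u+k)^p/\zeta .
\]
Letting $N\to\infty$ and then $\zeta\to0$ shows that the competitive ratio is at least $(k/u)^p$.
\end{proof}

\subsection{Main Theorems}
\begin{theorem}\label{thm:coop}
For all $d\geq1$ and $\epsilon\geq0$, we have $\CR^c_\epsilon(\WSLB(\Pd))=\CR^c_\epsilon(\W(\Pd))=\psi^{d+1}$.
\end{theorem}
\begin{proof}
Take $k=\psi$, so that $\lambda G=\psi^p$. By Lemma~\ref{lem:fill}(a), $\lambda GS=\sum_j(s_{j-1}^p-s_j^p)=\psi^p$. Thus $S=1$, and Lemma~\ref{lem:walk} gives the lower bound $\psi^p$. The upper bound is \eqref{eq:known}.
\end{proof}

A resource of latency $ax^d$ is a machine of speed $a^{-1/p}$, and $\SUM$ is then the $p$-th power of the $L_p$ norm of the machine loads. The case $\epsilon=0$ therefore reads as follows.

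\begin{corollary}\label{cor:related}
For every integer $p\geq2$, the greedy algorithm for the $L_p$ norm on related machines, with worst-case tie-breaking, has competitive ratio exactly $1/(2^{1/p}-1)$.
\end{corollary}

This is also its ratio on unrelated machines \cite{C08}. Selfish players behave differently.

\begin{theorem}\label{thm:self}
For every $\epsilon\geq0$ there is $\delta\in(0,1)$ such that, for all $d\geq1$,
\[
\bigl((1+\epsilon)(d+1)\bigr)^{d+1}\leq\CR^s_\epsilon(\WSLB(\Pd))\leq(1-\delta)^{d+1}\,\CR^s_\epsilon(\W(\Pd)).
\]
Moreover, $7<\CR^s_0(\WSLB(\mathcal{P}(1)))<4+2\sqrt3$.
\end{theorem}

The upper bound is proved in Appendix~\ref{app:gap}. The idea is that, in a nearly tight instance, most resources are filled by players who are tiny compared with the resource, and whose costs cover a whole interval. In a symmetric game, the optimal resources of two such players with similar costs must have comparable sizes. Chaining this fact a bounded number of times leads from one resource to a much cheaper one of comparable size. The last tiny player on the first resource would have had to prefer the second.

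\begin{proof}[Proof of the lower bounds]
By Lemma~\ref{lem:fill}(a),
\[
\lambda GS=\sum_jv_js_{j-1}^d\leq(1+1/k)^d\sum_jv_js_j^d\leq(1+1/k)^d\,\frac{k^p}{p}=\frac{Gk}{p}.
\]
For $k=\lambda p$ we get $S\leq1$, and Lemma~\ref{lem:walk} gives $(\lambda p)^p$.

For $d=1$ and $\epsilon=0$, take $k=3$. Then $q=5/4$, $G=4$ and $v_j=(s_{j-1}/4)^4$. Also $s_{j-1}/s_j\leq s_0/s_1=768/687<1.12$, so
\[
\sum_jv_j^2\leq1.12^4\sum_jv_j(s_j/4)^4\leq1.12^4\int_0^3(s/4)^4\,ds<0.3 .
\]
Since $4S=\sum_jv_js_{j-1}=(9+\sum_jv_j^2)/2$, we have $S<1.1625$. The ratio is at least $9S^{-8/5}>7$.
\end{proof}

\section{Open Problems and Research Directions}
Closure under ordinate scaling is all that is needed for singleton strategies to attain the general worst case. The effect of symmetry, instead, depends on the solution concept. The main question we leave is the exact ratio of selfish walks in symmetric load balancing games, even for affine latencies. We do not know whether the best choice of $k$ in Lemma~\ref{lem:walk} attains it. It is also open whether Theorem~\ref{thm:coop} extends from polynomials to all classes of unbounded semi-convex latencies closed under both scalings. The problem of \cite{BV} on walks with identical resources is not addressed here.

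\appendix
\section{Comparison with the Smoothness Bound}\label{app:smooth}
For exact equilibria, the value in \cite[Theorem 1]{BV} is
\[
\gamma_{\W}=\inf_{x\geq1}\ \sup_{f\in\C,\ k,o>0}\frac{kf(k)+x\bigl(of(k+o)-kf(k)\bigr)}{of(o)},
\]
a restatement of the smoothness bound of \cite{BGR}. It uses the same multiplier for all weights. We show that it need not be tight under ordinate scaling alone.

Let $f$ equal $1$ on $(0,1]$, $2$ on $(1,5]$ and $6$ on $(5,\infty)$, and let $\C$ consist of its positive multiples. For $o=5$ and $k\downarrow0$ the fraction tends to $3x$. For $o=1$ and $k\downarrow4$ it tends to $8-2x$. Hence $\gamma_{\W}\geq4.8$.

We claim that $\poa_0(\W(\C))\leq4.79$. Call a weight \emph{heavy} if it exceeds $4.5$. Let $x(w)=1.595$ for heavy $w$, and $x(w)=1.605$ otherwise. By Lemma~\ref{lem:upper} and homogeneity, it suffices to check that $U-V\leq4.79\,of(o)$ for each pattern with function $f$, where
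\[
U=\sum_{j\in B}x(w_j)w_jf(k+w_j)\leq9.63\,o,\qquad V=f(k)\sum_{j\in A}(x(w_j)-1)w_j\geq0 .
\]
This is clear if $o>5$. If $k+w_j\leq5$ for all $j\in B$, then $U\leq3.21\,o$ and we are done. So assume that $o\leq5$ and that $k+w_j>5$ for some $j\in B$.
\begin{itemize}
\item If $o\leq1$, then $k>4$. According to whether $A$ has a heavy weight or not, $V\geq2\cdot0.595\cdot4.5$ or $V\geq2\cdot0.605\cdot4$. In both cases $V\geq4.84\,o$, so $U-V\leq4.79\,o$.
\item If $o>1$ and $B$ has a heavy weight, the other weights of $B$ add up to at most $o/10$. So $U\leq6\cdot1.596\,o\leq9.58\,o=4.79\,of(o)$.
\item If $o>1$ and $B$ has no heavy weight, then $k>0.5$. So $V\geq0.595\cdot0.5\geq0.05\,o$, and $U-V\leq9.58\,o$.
\end{itemize}

\section{Missing Proof from Section~\ref{sec:sym}}\label{app:gap}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:self}]
We use only two properties of a latency $\ell\in\Pd$: it is non-decreasing, and $\ell(x)/x^d$ is non-increasing.

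Let $\rho=(1+1/\varphi)^d$, so that $\varphi=\lambda p\rho$. Then $\varphi>p$, hence $\rho<3$ and $\varphi<6\lambda d$. Also $\rho\geq1+d/\varphi$. Thus
\begin{equation}\label{eq:rho}
p<\varphi<6\lambda d,\qquad\kappa^2\leq\rho<3,\qquad\text{where }\kappa:=\sqrt{1+1/(6\lambda)}>1 .
\end{equation}
Suppose that no $\delta$ works. By \eqref{eq:known}, there is a sequence of degrees $d$, symmetric load balancing games, and outcomes $\sg$ of selfish walks, along which
\[
r:=\varphi\,\bigl(\SUM(\sg^*)/\SUM(\sg)\bigr)^{1/p}\qquad\text{satisfies}\qquad\limsup r\leq1 .
\]
All limits below are taken along this sequence. The degree may vary, but $\lambda$ and $\kappa$ do not. Scale the latencies so that $\SUM(\sg)=p$, and ignore the resources with $k_e=o_e=0$.

\paragraph{Step 1: the general upper bound is nearly tight.}
Let $L_e=\ell_e(k_e)$ and $\mu_e=k_eL_e/p$, so that $\sum_e\mu_e=1$. Let $a_e$ be the value of $\ell_e(x)/x^d$ at $x=\max\{k_e,o_e\}$. Then
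\[
a_ek_e^p\leq k_e\ell_e(k_e),\qquad a_eo_e^p\leq o_e\ell_e(o_e),\qquad\lambda\ell_e(k_e+o_e)\leq D_e:=\lambda a_e(k_e+o_e)^d .
\]
Let $c_i$ be the cost of player $i$ on arrival, and let $e(i)$ be her resource in $\sg^*$. By symmetry, for \emph{every} player $i$ and \emph{every} resource $e$,
\begin{equation}\label{eq:sym}
c_i\leq\lambda\ell_e(k_e+w_i),\qquad\text{and hence}\qquad c_i\leq D_e\ \text{ if }w_i\leq o_e .
\end{equation}
Let $P_e$ be the sum of $w_ic_i$ over the users of $e$ in $\sg$, and let $Q_e=o_eD_e$. We have $P_e\geq\int_0^{k_e}\ell_e(t)\,dt\geq\mu_e$, and $c_i\leq D_{e(i)}$ by \eqref{eq:sym}. Therefore
\begin{equation}\label{eq:chain}
1=\sum_e\mu_e\leq\sum_eP_e=\sum_iw_ic_i\leq\sum_iw_iD_{e(i)}=\sum_eQ_e .
\end{equation}
For $0\leq j\leq p$, put $M_j=\frac1p\sum_ea_ek_e^{p-j}(\varphi o_e)^j$. Then $M_0\leq1$ and $M_p\leq r^p$, so $M_j\leq r^j$ by H\"older's inequality. Expanding $D_e$ and using $\varphi=\lambda p\rho$, we get
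\[
1\leq\sum_eQ_e=\frac1\rho\sum_{j=0}^d\binom dj\varphi^{-j}M_{j+1}\leq r\Bigl(1+\frac{r-1}{\varphi+1}\Bigr)^d-\frac{r-M_1}{\rho}.
\]
This forces $r\geq1$, so $r\to1$. The first term on the right is at most $r\exp(r-1)$, and $\rho<3$. Hence $\sum_eQ_e\to1$ and $M_1\to1$. Moreover,
\[
0\leq\frac1p\sum_ea_ek_e^{d-1}(k_e-\varphi o_e)^2=M_0-2M_1+M_2 ,
\]
with $M_0\leq1$ and $M_2\leq r^2$. It follows that $M_0\to1$ and that
\[
\xi:=\max\Bigl\{\sum_eQ_e-1,\ M_0-2M_1+M_2\Bigr\}\to0 .
\]

\paragraph{Step 2: regular resources and tight players.}
Choose $\eta\in(0,1/2)$ with $\eta\to0$ and $\xi/\eta^2\to0$. Call a resource $e$ \emph{regular} if
\[
k_e>0,\qquad|\varphi o_e/k_e-1|\leq\eta,\qquad P_e\leq(1+\eta)\mu_e .
\]
The masses $\mu'_e=a_ek_e^p/p\leq\mu_e$ add up to $M_0$. By Markov's inequality, the resources with $k_e>0$ that violate the second condition have $\mu'$-mass at most $\xi/\eta^2$. By \eqref{eq:chain}, those that violate the third have $\mu$-mass at most $\xi/\eta$. So the $\mu$-mass of the regular resources tends to $1$.

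A regular resource has $o_e<k_e$, so $a_ek_e^d=L_e$. Therefore
\[
\frac{D_e}{\lambda\rho L_e}=\Bigl(1+\frac{\varphi o_e/k_e-1}{\varphi+1}\Bigr)^d\in[1-\eta,\exp(\eta)].
\]
Uniformly over regular resources, we thus have
\begin{equation}\label{eq:regular}
o_e\sim k_e/\varphi,\qquad D_e\sim\lambda\rho L_e,\qquad Q_e\sim\mu_e .
\end{equation}
In particular, the sum of $Q_e$ over the other resources tends to $0$.

Call player $i$ \emph{tight} if $e(i)$ is regular and $c_i\geq(1-\eta)D_{e(i)}$. The players violating the first condition contribute a vanishing amount to $\sum_iw_ic_i$, as just shown. By \eqref{eq:chain}, those violating the second contribute at most $\xi/\eta$. By averaging, we can choose a regular resource $e^*$ such that
\begin{equation}\label{eq:estar}
\frac1{\mu_{e^*}}\sum_{i\text{ not tight},\ \sigma_i=\{e^*\}}w_ic_i\to0 .
\end{equation}

\paragraph{Step 3: how a regular resource is filled.}
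Let $e$ be regular. Stack its users in $\sg$ along $(0,k_e]$ in order of arrival. For $y\in(0,1]$, let $i(y)$ be the player who covers the point $k_ey^{1/d}$, and let $g(y)=c_{i(y)}/L_e$. The function $g$ is non-decreasing, and $y\leq g(y)\leq1$. For any set $U$ of users of $e$, a change of variable gives
\begin{equation}\label{eq:change}
\sum_{i\in U}w_ic_i=\frac{k_eL_e}{d}\int_{\{y:\,i(y)\in U\}}g(y)\,y^{1/d-1}\,dy,\qquad\mu_e=\frac{k_eL_e}{d}\int_0^1y\cdot y^{1/d-1}\,dy .
\end{equation}
Since $k_eL_e/d\geq\mu_e$ and $y^{1/d-1}\geq1$, the bound $P_e-\mu_e\leq\eta\mu_e$ implies $\int_0^1(g(y)-y)\,dy\leq\eta$. If $g(y)=y+b$, then by monotonicity the interval $[y,y+b]\subseteq(0,1]$ contributes at least $b^2/2$ to this integral. Hence
\begin{equation}\label{eq:g}
y\leq g(y)\leq y+\sqrt{2\eta}\qquad\text{for all }y\in(0,1].
\end{equation}
This has two consequences.

First, let $\omega_e$ be the weight of the last user of $e$, whose cost on arrival is $L_e$. Then $g(y)=1$ for $y>(1-\omega_e/k_e)^d$. By \eqref{eq:g}, $\exp(-d\omega_e/k_e)\geq(1-\omega_e/k_e)^d\geq1-\sqrt{2\eta}$. So, uniformly over regular resources,
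\begin{equation}\label{eq:last}
d\,\omega_e/k_e\to0 .
\end{equation}

Second, take $e=e^*$. By \eqref{eq:estar} and \eqref{eq:change}, the integral of $y$ over the points where $i(y)$ is not tight tends to $0$. So every fixed $y_0\in(0,1]$ is at vanishing distance from a point $y$ where $i(y)$ is tight. By \eqref{eq:g}, we can choose a tight player $i$ in each game of the sequence (from some point on) so that $c_i/L_{e^*}\to y_0$.

\paragraph{Step 4: the contradiction.}
Fix an integer $h$ with $\kappa^h\geq6\lambda$. By Step 3, there are tight players $i_0,\dots,i_h$ with $c_{i_j}/L_{e^*}\to\kappa^{-j}$. The resources $e_j=e(i_j)$ are regular. By tightness and \eqref{eq:regular},
\begin{equation}\label{eq:tight}
c_{i_j}\sim D_{e_j}\sim\lambda\rho L_{e_j}.
\end{equation}
For $j<h$, we have $w_{i_{j+1}}\leq o_{e_{j+1}}\leq2k_{e_{j+1}}/d$. Applying \eqref{eq:sym} to player $i_{j+1}$ and resource $e_j$ gives
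\[
c_{i_{j+1}}\leq\lambda L_{e_j}\Bigl(1+\frac{w_{i_{j+1}}}{k_{e_j}}\Bigr)^d\leq\lambda L_{e_j}\exp\Bigl(\frac{2k_{e_{j+1}}}{k_{e_j}}\Bigr).
\]
By \eqref{eq:tight}, $c_{i_{j+1}}/(\lambda L_{e_j})\sim\rho/\kappa$, and $\rho/\kappa\geq\kappa$ by \eqref{eq:rho}. Hence $\liminf k_{e_{j+1}}/k_{e_j}\geq\frac12\ln\kappa>0$. As $h$ is fixed, $\liminf k_{e_h}/k_{e_0}>0$. By \eqref{eq:rho} and \eqref{eq:regular}, also $\liminf d\,o_{e_h}/k_{e_0}>0$.

Comparing this with \eqref{eq:last}, we eventually have $\omega_{e_0}\leq o_{e_h}$. Now apply \eqref{eq:sym} to the last user of $e_0$ and the resource $e_h$. It gives $L_{e_0}\leq D_{e_h}$. But \eqref{eq:tight} gives
\[
D_{e_h}\sim c_{i_h}\sim\kappa^{-h}c_{i_0}\sim\kappa^{-h}\lambda\rho\,L_{e_0},
\]
and $\kappa^{-h}\lambda\rho\leq1/2$. This contradiction proves the upper bound. For $d=1$ and $\epsilon=0$ we have $\varphi^2=4+2\sqrt3$, which gives the last inequality of the theorem.
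\end{proof}

\end{document}
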